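\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[vmargin=30mm,hmargin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,enumitem,url}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cut}{\textup{\textsc{Cutting at Most $k$ Vertices}}}
\newcommand{\LVC}{\textup{\textsc{Lopsided Vertex Cover}}}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\defproblem}[4]{\par\medskip\noindent\fbox{%
\begin{minipage}{0.97\textwidth}
#1\\
\textbf{Input:} #2\\
\textbf{Parameter:} #3\\
\textbf{Question:} #4
\end{minipage}}\par\medskip}

\title{Cutting a few vertices from a graph\\ is a vertex cover problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

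\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We consider the problem of finding, in an $n$-vertex graph, a non-empty set of at most $k$ vertices that has at most $t$ neighbors. Fomin, Golovach and Korhonen solved it in time $4^t\cdot n^{O(1)}$. We prove that it is equivalent to a vertex cover problem in bipartite graphs, under polynomial-time reductions that do not increase $t$. Using this equivalence, we show that the problem
\begin{itemize}[noitemsep]
\item can be solved in time $1.325^t\cdot n^{O(1)}$ and polynomial space,
\item has a Turing kernel with $O(t^2)$ vertices,
\item can be solved in time $2^{o(t)}\cdot n^{O(1)}$ if 3-SAT has a subexponential algorithm, as recent preprints claim, and
\item can be solved in time $2^{O(t^{1-\varepsilon})}\cdot n^{O(1)}$ for some $\varepsilon>0$ if and only if the Satisfiability Hypothesis of Stearns and Hunt fails.
\end{itemize}

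\section{Introduction}

How small a piece can be split off from a graph by deleting $t$ vertices? We study how the time needed to answer this question depends on $t$. Write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$.

\defproblem{\Cut}{Graph $G=(V,E)$, integers $k\ge1$, $t\ge0$}{$t$}{Does some non-empty $X\subseteq V$ satisfy $\card X\le k$ and $\card{N(X)}\le t$?}

\paragraph{Small vertex cuts.}
Fomin, Golovach and Korhonen~\cite{FGK} introduced this problem, and their main theorem is an algorithm with running time $4^t\cdot n^{O(1)}$. They also proved that the problem is NP-complete and has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. Its complexity is sensitive to the details of the definition. It becomes W[1]-hard with parameter $t$ if $X$ must have exactly $k$ vertices~\cite{Marx} or must contain a given vertex~\cite{FGK}, whereas the version with edge cuts is solvable in polynomial time~\cite{AZ,WN}. The factor $4^t$ comes from listing the important separators of Marx~\cite{Marx}, and to our knowledge it has not been improved.

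We show that no separators have to be listed. After polynomially many minimum cut computations, all that remains is the following problem.

\defproblem{\LVC}{Bipartite graph $H$ with sides $A$ and $B$, integers $t$, $\ell$}{$t$}{Does $H$ have a vertex cover $T$ with $\card T\le t$ and $\card{T\cap A}\ge\ell$?}

The key step is to partition $V$, in polynomial time, so that every smallest solution $X$ satisfies $X\subseteq L\subseteq X\cup N(X)$ for some part $L$. The separator $N(X)$ is then a vertex cover of the edges leaving $L$, and making $X$ small means placing much of this cover inside $L$. There is also a reduction in the other direction, so the two problems have exactly the same optimal dependence on $t$ (Theorem~\ref{thm:equiv}). This leads to our main result, an algorithm with running time $1.325^t\cdot n^{O(1)}$ (Theorem~\ref{thm:main}), and to a polynomial Turing kernel (Theorem~\ref{thm:kernel}). Table~\ref{tab:results} compares the old and new bounds.

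\begin{table}[b]
\centering\small
\begin{tabular}{l|c|c}
 & From~\cite{FGK} & This paper\\
\hline
Running time & $4^t$ & $1.325^t$, Thm~\ref{thm:main}\\
\hline
Running time if ETH fails & -- & $(1+\varepsilon)^t$, Thm~\ref{thm:sat}\\
\hline
Time excluded under SH & $2^{O(t^{1/2-\varepsilon})}$ (implicit) & $2^{O(t^{1-\varepsilon})}$, Thm~\ref{thm:hard}\\
\hline
Turing kernel & -- & $O(t^2)$ vertices, Thm~\ref{thm:kernel}
\end{tabular}
\caption{Bounds for \Cut. Factors polynomial in $n$ are omitted, and $\varepsilon>0$ is an arbitrary constant.}\label{tab:results}
\end{table}

The uncrossing behind the partition is in the spirit of the work of Watkins~\cite{Watkins} and Mader~\cite{Mader} on atoms of graphs. That work concerns minimum separators, while here $t$ may be far above the connectivity of the graph.

\paragraph{Constrained vertex covers.}
\LVC{} is a one-sided relative of \textsc{Constraint Bipartite Vertex Cover}, in which each side has its own budget. Fernau and Niedermeier~\cite{FN} solve the latter in time $1.3999^t\cdot n^{O(1)}$, where $t$ is the total budget. Chen and Kanj~\cite{CK} obtain the base $1.26$ when the cover must also have minimum size, which is not the case here. Our algorithm exploits the one-sidedness, which allows us to use both a Dulmage--Mendelsohn type reduction~\cite{DM} and vertex folding~\cite{CKJ}. It combines branching with a treewidth bound, in the manner of Fomin et al.~\cite{FGSS}.

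\paragraph{Subexponential time.}
It is natural to ask whether any exponential dependence on $t$ is necessary. Such questions have usually been studied under the Exponential Time Hypothesis (ETH)~\cite{IPZ}. However, a recent preprint of OpenAI~\cite{OpenAI} announces that ETH is false; see also the account in~\cite[Section~2.5]{Gaspers}. This makes reductions \emph{to} satisfiability a source of algorithms, an approach pursued by Kundu et al.~\cite{KPSXZ}. We give such a reduction: if ETH fails, then the base $1.325$ can be replaced by any constant greater than $1$ (Theorem~\ref{thm:sat}). We have not verified the announced refutation and do not prove a subexponential bound independently of it. The failure of ETH appears only as an explicit hypothesis in Theorem~\ref{thm:sat}.

For a lower bound we use the weaker Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{SH}; see also~\cite{MIT}. The hardness proof in~\cite{FGK}, preceded by the usual reduction from 3-SAT to \textsc{Clique}, turns a formula of size $s$ into an instance with $t=\Theta(s^2)$. We reduce this to $t=s^{1+o(1)}$. As a consequence, the exponent can be lowered to $t^{1-\varepsilon}$ for some $\varepsilon>0$ if and only if SH fails (Theorem~\ref{thm:hard}).

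\section{Definitions and preliminaries}

\paragraph{Graphs.}
All graphs are finite, simple and undirected, and $n$ is the number of vertices of the input graph. We write $d(v)$ for the degree of $v$, put $N[X]=X\cup N(X)$, and drop the braces around singletons. A \emph{vertex cover} is a vertex set that meets every edge, and $\alpha(G)$ is the largest size of an independent set of $G$. Since \Cut{} is trivial for $t=0$ and for $t\ge n$, we assume $1\le t<n$ when stating asymptotic bounds.

\paragraph{Secluded sets.}
Fix $G=(V,E)$ and $t$. A set $X\subseteq V$ is \emph{secluded} if $X\neq\emptyset$ and $\card{N(X)}\le t$. A secluded set is \emph{minimal} if none of its proper subsets is secluded, and \emph{smallest} if no secluded set has fewer vertices. Our task is to find a smallest secluded set. Minimal ones are easy to find.

\begin{lemma}\label{lem:minimal}
Given $W\subseteq V$, in polynomial time we can find a minimal secluded set contained in $W$, or conclude that $W$ contains no secluded set.
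\end{lemma}

\begin{proof}
Add a new vertex $z$ adjacent to all of $V\setminus W$, and let $u\in W$. If $u\in Y\subseteq W$, then $N(Y)$ separates $u$ from $z$. Conversely, if a set $S$ avoiding $u$ and $z$ separates them, then the component $Y$ of $u$ after deleting $S$ satisfies $Y\subseteq W$ and $N(Y)\subseteq S$. Thus one minimum vertex cut computation for each $u\in W$ finds a secluded set $Y\subseteq W$ if there is one. As long as $Y\setminus\{y\}$ contains a secluded set for some $y\in Y$, we replace $Y$ by that set.
\end{proof}

We also need a standard uncrossing inequality. For all $X,Y\subseteq V$,
\begin{equation}\label{eq:uncross}
\card{N(X\setminus N[Y])}\le\card{N(X)}-\card{N(X)\cap Y}+\card{N(Y)\cap X}\,.
\end{equation}
To see this, note that a vertex of $N(X\setminus N[Y])$ cannot belong to $Y$. It therefore lies in $N(X)\setminus Y$ if it is outside $X$, and in $N(Y)\cap X$ otherwise.

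\paragraph{Treewidth.}
The next bound follows from a greedy argument of the kind used by Edwards and Farr~\cite{EF}. We include the proof.

\begin{lemma}\label{lem:tw}
Let $H$ have maximum degree at most $4$, with $n_i$ vertices of degree $i$. In polynomial time we can find a set $Z$ with $\card Z\le n_3/4+2n_4/5$ such that $H-Z$ has treewidth at most $2$.
\end{lemma}

\begin{proof}
Repeat the following until no vertices remain. If some vertex has degree at most $2$, eliminate it, that is, make its neighbors adjacent and delete it. Otherwise delete a vertex of maximum degree and put it in $Z$. No degree ever increases. When a vertex enters $Z$, the quantity $n_3/4+2n_4/5$ drops by at least $\frac25+4\cdot\frac3{20}=1$ if that vertex has degree $4$, and by $4\cdot\frac14=1$ if the graph is cubic. This bounds $\card Z$. The other vertices are removed in an elimination order of $H-Z$ of width at most $2$.
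\end{proof}

\paragraph{Satisfiability.}
The \emph{size} $s$ of a 3-CNF formula is its number of variables plus its number of clauses. By the sparsification lemma~\cite{IPZ}, ETH fails if and only if 3-SAT can be solved in time $O(2^{\delta s})$ for every $\delta>0$. The hypothesis SH states that there is no $\varepsilon>0$ for which 3-SAT can be solved in time $2^{O(s^{1-\varepsilon})}$. It is often stated for CNF-SAT in terms of the bit length of the input. The two forms are equivalent, as translating between them changes sizes only by logarithmic factors.

\section{Cutting at most $k$ vertices via vertex covers}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
\Cut{} has a deterministic algorithm that runs in time $1.325^t\cdot n^{O(1)}$ and uses polynomial space.
\end{theorem}

We first reduce the problem to \LVC, and then solve that problem by branching.

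\paragraph{Locating a smallest secluded set.}
A minimal secluded set can be much larger than a smallest one. Nevertheless, each minimal set tells us something about all the smallest ones.

\begin{lemma}\label{lem:atom}
If $X$ is a smallest secluded set and $Y$ is a minimal secluded set, then $X\subseteq N[Y]$ or $X\cap N[Y]=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that neither holds, and put $p=\card{N(Y)\cap X}$ and $q=\card{N(X)\cap Y}$. The set $X\setminus N[Y]$ is a non-empty proper subset of $X$, so it has more than $t$ neighbors. By~\eqref{eq:uncross}, this forces $p>q$. Applying~\eqref{eq:uncross} with $X$ and $Y$ exchanged, we get
\[
\card{N(Y\setminus N[X])}\le t-p+q<t\,.
\]
Since $X$ meets $N[Y]$, the set $Y$ meets $N[X]$. Hence $Y\setminus N[X]$ is a proper subset of $Y$, and by the minimality of $Y$ it is empty. But then
\[
\card Y=\card{X\cap Y}+q<\card{X\cap Y}+p\le\card X\,,
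\]
although $X$ is smallest.
\end{proof}

\begin{lemma}\label{lem:partition}
In polynomial time we can compute a partition of $V$ such that every smallest secluded set $X$ satisfies $X\subseteq L\subseteq N[X]$ for some part $L$.
\end{lemma}

\begin{proof}
Start with the partition $\{V\}$. Using Lemma~\ref{lem:minimal}, look for a part $L$, a vertex $v\in L$ and a minimal secluded set $Y\subseteq L\setminus N[v]$. If they exist, split $L$ into $L\cap N[Y]$ and $L\setminus N[Y]$, and repeat. The first new part contains $Y$ and the second contains $v$, so both are non-empty. The process therefore stops after fewer than $n$ splits.

Let $X$ be a smallest secluded set. By Lemma~\ref{lem:atom}, no split divides $X$, so $X$ lies in a part $L$ of the final partition. If there were a vertex $v\in L\setminus N[X]$, then $X\subseteq L\setminus N[v]$, and the process would not have stopped.
\end{proof}

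\begin{theorem}\label{thm:equiv}
The following reductions can be carried out in polynomial time.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item An instance $(G,k,t)$ of \Cut{} is mapped to $n$ instances of \LVC, each with at most $n$ vertices and parameter at most $t$, so that it is a YES-instance if and only if one of them is.
\item An instance $(H,t,\ell)$ of \LVC{} with $t\ge0$ and $0\le\ell\le\card A$ is mapped to an equivalent instance of \Cut{} with the same $t$ and with $O(\card{V(H)}+t)$ vertices.
\end{enumerate}
In particular, for every non-decreasing function $f$, one problem is solvable in time $f(t)\cdot n^{O(1)}$ if and only if the other is.
\end{theorem}

\begin{proof}
(a) Compute the partition of Lemma~\ref{lem:partition}. For $u\in V$, let $L$ be the part containing $u$, and put $S_u=N(u)\setminus L$. Let $H_u$ have sides $A=L\setminus\{u\}$ and $B=N(L)\setminus S_u$, and contain all edges of $G$ between them. The instance for $u$ is
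\[
(H_u,\ t-\card{S_u},\ \card L-k)\,.
\]

Suppose that $T$ is a solution of this instance, and let $X=L\setminus T$. Then $u\in X$ and $\card X\le k$. A vertex of $N(X)\cap L$ belongs to $T$. A vertex of $N(X)\setminus(L\cup S_u)$ lies in $B$ and has a neighbor in $A\setminus T$, so it belongs to $T$ as well. Thus $N(X)\subseteq T\cup S_u$, and $\card{N(X)}\le t$.

Conversely, let $X$ be a smallest secluded set with $\card X\le k$, and pick $u\in X$. The part $L$ containing $u$ satisfies $X\subseteq L\subseteq N[X]$. Hence $S_u\subseteq N(X)$, and $T=N(X)\setminus S_u$ is a subset of $A\cup B$ with $T\cap A=L\setminus X$. Every edge of $H_u$ has its end in $A$ either in $T$ or in $X$, and in the latter case its other end is in $T$. So $T$ is a solution of the instance for $u$.

(b) Put $k=\card A+1-\ell$. Obtain $G$ from $H$ by adding a vertex $u$ and a set $Z$ of $k+t+1$ vertices, and turning $A\cup\{u\}$ and $B\cup Z$ into cliques. If $T$ is a solution for $H$, then $X=(A\cup\{u\})\setminus T$ is a solution for $G$, because $N_G(X)\subseteq T$.

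Conversely, a solution $X$ for $G$ has $\card{N_G[X]}\le k+t$, so it avoids $B\cup Z$. Therefore
\[
N_G(X)=\bigl((A\cup\{u\})\setminus X\bigr)\cup N_H(X\cap A)\,.
\]
If $u\notin X$, exchanging any vertex of $X$ for $u$ does not increase the size of this set. We may thus assume that $u\in X$. Then $N_G(X)$ is a vertex cover of $H$ with $\card A+1-\card X\ge\ell$ vertices in $A$.

The restrictions in (b) lose nothing: the answer is NO if $t<0$ or $\ell>\card A$, and a negative $\ell$ can be replaced by $0$.
\end{proof}

\paragraph{Finding the cover.}
We solve a weighted form of \LVC. Each vertex of $A$ has a positive integer weight, initially $1$, and the vertices of $B$ have weight $0$. We seek the largest weight of a vertex cover with at most $t$ vertices, if such a cover exists.

To \emph{take} a vertex set means to delete it, decrease $t$ by its size, and add its weight to the result. To \emph{branch on} a vertex $v$ means to solve the two instances obtained by taking $\{v\}$ and by taking $N(v)$, and to keep the better result. This is correct because every vertex cover contains one of these sets.

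The \emph{surplus} of a set $R\subseteq B$ is $\sur(R)=\card{N(R)}-\card R$. The smallest cover $T$ with $B\setminus T=R$ has size $\card B+\sur(R)$. Hence a non-empty set of minimum surplus can be found in polynomial time, by computing for each $v\in B$ a minimum vertex cover that avoids $v$. We use two reduction rules.

\begin{description}
\item[Rule 1.] Let $R$ have minimum surplus among the non-empty subsets of $B$. If $\sur(R)\le0$, take $N(R)$ and delete $R$.
\item[Rule 2.] Suppose that Rule~1 does not apply and that $v\in B$ has exactly two neighbors $a,a'$. Delete $v$, identify $a$ and $a'$ into one vertex carrying the sum of their weights, and decrease $t$ by $1$.
\end{description}

\begin{lemma}\label{lem:rules}
Both rules are correct, and neither increases $t$ or the degree of a vertex in $B$. If all surpluses are non-negative, then each rule preserves this property and leaves $t-\card B$ unchanged.
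\end{lemma}

\begin{proof}
For Rule~1, let $T$ be a vertex cover and let $R'=R\setminus T$. The set $T'=(T\setminus R)\cup N(R)$ is a vertex cover whose weight is at least that of $T$. Since $N(R')\subseteq T$,
\[
\card{T'}-\card T\le\bigl(\card{N(R)}-\card{N(R')}\bigr)-\bigl(\card R-\card{R'}\bigr)=\sur(R)-\sur(R')\le0\,.
\]
The last inequality also holds for $R'=\emptyset$, because $\sur(R)\le0$.

For Rule~2, if a cover contains at least two of $v,a,a'$, we can replace those by $a,a'$ without increasing its size or decreasing its weight. It thus suffices to consider covers that meet $\{v,a,a'\}$ in $\{v\}$ or in $\{a,a'\}$. These correspond bijectively to the covers of the new graph, with the same weight and one vertex fewer.

The claims about $t$ and the degrees are immediate. Suppose now that all surpluses are non-negative. In Rule~1 we then have $\sur(R)=0$, so $t$ and $\card B$ both drop by $\card R$. The new surplus of a set $R''\subseteq B\setminus R$ equals the old surplus of $R''\cup R$, which is non-negative. In Rule~2, both $t$ and $\card B$ drop by $1$. Every non-empty set had positive surplus, and the identification lowers it by at most $1$.
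\end{proof}

Let $\rho=1.3247\ldots$ be the real root of $x^3=x+1$. As $x^5-x^4-1=(x^3-x-1)(x^2-x+1)$, we have
\begin{equation}\label{eq:rho}
\rho^{-2}+\rho^{-3}=1\qquad\text{and}\qquad\rho^{-1}+\rho^{-5}=1\,.
\end{equation}

\begin{lemma}\label{lem:deg4}
If every vertex of $B$ has degree at most $4$, then \LVC{} can be solved in time $\rho^t\cdot n^{O(1)}$ and polynomial space.
\end{lemma}

\begin{proof}
Each recursive call first applies the two rules exhaustively. Afterwards every non-empty subset of $B$ has positive surplus, and all degrees in $B$ are $3$ or $4$. Every cover then has at least $\card B$ vertices, so we reject if $t<\card B$. We analyze the algorithm with the measure
\[
\Phi=t-\card B+\sum_{v\in B}\omega(d(v))\,,\qquad
\omega(4)=1,\quad\omega(3)=\tfrac23,\quad\omega(i)=0\ \text{ for }i\le2\,.
\]
A reduced instance that is not rejected has $0\le\Phi\le t$. There are two cases.

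Suppose first that some $a\in A$ has degree at least $3$. We branch on $a$. Fix three neighbors of $a$, and let $j$ of them have degree $3$. Taking $N(a)$ leaves $t-\card B$ unchanged, and so decreases $\Phi$ by at least
\[
\tfrac23j+(3-j)=3-\tfrac j3\,.
\]
Taking $\{a\}$ lowers $t$ and the degrees of the three neighbors, and so decreases $\Phi$ by at least
\[
1+\tfrac23j+\tfrac13(3-j)=2+\tfrac j3\,.
\]
The first operation changes no remaining surplus, and the second lowers each surplus by at most $1$. Hence all surpluses stay non-negative, and by Lemma~\ref{lem:rules} the subsequent reductions do not increase $\Phi$. The function $\rho^{-(3-j/3)}+\rho^{-(2+j/3)}$ is convex in $j$, and by~\eqref{eq:rho} it equals $1$ at $j=0$ and $j=3$. So the measures $\Phi_1,\Phi_2$ of the two reduced subinstances satisfy
\begin{equation}\label{eq:branch}
\rho^{\Phi_1}+\rho^{\Phi_2}\le\rho^{\Phi}\,.
\end{equation}

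Suppose next that all degrees in $A$ are at most $2$. Then all vertices of degree $3$ or $4$ are in $B$. Since $2^{1/4}<\rho^{2/3}$ and $2^{2/5}<\rho$, the set $Z$ of Lemma~\ref{lem:tw} satisfies
\[
2^{\card Z}\le2^{n_3/4+2n_4/5}\le\rho^{2n_3/3+n_4}\le\rho^\Phi\,.
\]
We try all choices for the intersection of the cover with $Z$. Each choice that covers the edges inside $Z$ forces some vertices of $H-Z$ into the cover. Its best extension is found in polynomial time by the usual dynamic programming over a tree decomposition of $H-Z$ of width at most $2$, with the number of chosen vertices as an additional index.

In both cases, the work in a call that is not rejected, including the reduction of its subinstances, is at most $\rho^\Phi\cdot n^{O(1)}$. By~\eqref{eq:branch}, the values $\rho^\Phi$ on each level of the search tree sum to at most $\rho^t$, where $t$ is the initial budget. Every branch decreases the budget, so at most $t+1$ levels contain calls that are not rejected. A depth-first traversal uses polynomial space.
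\end{proof}

To solve a general instance, we branch on vertices of $B$ of degree at least $5$ for as long as there are any, rejecting when $t<0$, and then apply Lemma~\ref{lem:deg4}. One branch decreases $t$ by $1$ and the other by at least $5$. By~\eqref{eq:rho}, the total time is $\rho^t\cdot n^{O(1)}$. Together with Theorem~\ref{thm:equiv}(a), this proves Theorem~\ref{thm:main}.

\paragraph{A Turing kernel.}
The lower bound of~\cite{FGK} rules out compression to a single instance of size polynomial in $t$, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. Theorem~\ref{thm:equiv} shows that a list of such instances is enough.

\begin{theorem}\label{thm:kernel}
An instance $(G,k,t)$ of \Cut{} can be transformed in polynomial time into at most $n$ instances of the same problem, each with $O(t^2)$ vertices, so that it is a YES-instance if and only if one of them is.
\end{theorem}

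\begin{proof}
We apply the high-degree rule of Buss~\cite{BG} to each instance given by Theorem~\ref{thm:equiv}(a). A vertex of degree greater than $t$ belongs to every solution, so we take it, and decrease $\ell$ by $1$ if it lies in $A$. We discard the instance if $t$ becomes negative, or if more than $t^2$ edges remain when no such vertex is left. Otherwise we delete all isolated vertices of $B$ and keep at most $t$ isolated vertices of $A$. The resulting equivalent instance has $O(t^2)$ vertices, and Theorem~\ref{thm:equiv}(b) translates it back.
\end{proof}

\section{Cutting at most $k$ vertices via satisfiability}

We next show that a subexponential algorithm for 3-SAT yields one for our problem. Once Theorem~\ref{thm:equiv} is available, this follows by sparsification in the style of~\cite{IPZ}.

\begin{theorem}\label{thm:sat}
There is a constant $c$ with the following property. If 3-SAT can be solved in time $2^{f(s)}\cdot s^{O(1)}$ for a non-decreasing function $f$, then for every integer $d\ge2$, which may depend on $t$, \Cut{} can be solved in time
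\begin{equation}\label{eq:transfer}
(ed)^{t/d}\cdot2^{f(cdt)}\cdot n^{O(1)}\,.
\end{equation}
In particular, if ETH fails, then the problem can be solved in time $(1+\varepsilon)^t\cdot n^{O(1)}$ for every $\varepsilon>0$. If 3-SAT has a $2^{o(s)}$-time algorithm, then the problem can be solved in time $2^{o(t)}\cdot n^{O(1)}$.
\end{theorem}

\begin{proof}
Consider one of the instances given by Theorem~\ref{thm:equiv}(a). We keep all weights in $A$ equal to $1$, and decrease $\ell$ by the weight of each set we take. Branch on vertices $v\in B$ of degree greater than $d$ for as long as there are any, rejecting when the budget is negative. A path to a leaf that is not rejected has at most $t$ steps, and at most $t/d$ of them take $N(v)$. The positions of those steps determine the leaf, so the number of such leaves is at most
\[
\sum_{i\le t/d}\binom ti\le d^{t/d}(1+1/d)^t\le(ed)^{t/d}\,.
\]
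The same count applies to the non-rejected nodes on any one level, so the whole search tree is larger by a factor of at most $O(t)$.

At each leaf, apply Rule~1 exhaustively, reject if $\card B$ exceeds the budget, and keep at most $t$ isolated vertices of $A$. The remaining graph has $O(dt)$ vertices and edges. Introduce a variable for each vertex and a clause for each edge, expressing that the chosen set $T$ is a vertex cover. A balanced tree of binary adders counts the ones among $r$ bits with $O(r)$ gates. With one more variable for each gate, the two bounds on $\card T$ and $\card{T\cap A}$ are therefore expressed by $O(dt)$ clauses of length at most $3$. Solving all the resulting formulas gives~\eqref{eq:transfer}.

If ETH fails, choose first $d$ large and then $f(s)=\delta s$ with $\delta$ small. If $f(s)=o(s)$, run the algorithms for $d=2,\dots,t+1$ in parallel and stop when one finishes. For each fixed $d$, the time is at most $(ed)^{t/d}\cdot2^{o(t)}\cdot n^{O(1)}$, with a polynomial factor independent of $d$. Since $(ed)^{1/d}\to1$, the last claim follows.
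\end{proof}

The theorem also holds with bounded-error randomized algorithms in both the hypothesis and the conclusion, as each call can be repeated polynomially many times.

\section{Hardness results}

We now show that Theorem~\ref{thm:sat} is essentially as far as one can go: saving a power of $t$ in the exponent is exactly as hard as doing so for 3-SAT.

\begin{theorem}\label{thm:hard}
\Cut{} can be solved in time $2^{O(t^{1-\varepsilon})}\cdot n^{O(1)}$ for some $\varepsilon>0$ if and only if SH fails.
\end{theorem}

The difficulty lies in expressing negation. An instance of \LVC{} can reward two vertices of $B$ for making the same choice, but the only thing that pushes choices apart is one global cardinality constraint. The next lemma uses a single linear equation to make many pairs of variables take nearly opposite values, at almost linear cost.

The graph in the lemma is a Cayley graph of a Reed--Solomon code with one generator removed. Its eigenvalues are computed as for the closely related Wenger graphs~\cite{CLL}. We rely on the abundance of minimum-weight codewords, which Karthik and Manurangsi~\cite{KM} used in a different fine-grained reduction, and on the greedy construction of linear covering codes~\cite{Cohen}. Low-degree polynomials also underlie Khot's inapproximability results for problems with a global cardinality constraint~\cite{Khot}, whose reductions have superpolynomial size.

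\begin{lemma}\label{lem:gadget}
For every sufficiently large $h$, we can construct in time $h^{O(1)}$ a graph with vertex set $U$ and adjacency matrix $M$, a partition of $U$ into pairs $\{v,\bar v\}$, vertices $p_1,\dots,p_h$ from distinct pairs, and a positive integer $\lambda$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\card U=h^{1+o(1)}$, and both $\lambda$ and the maximum degree are $h^{o(1)}$.
\item Let $Q(x)=\lambda\lVert x\rVert^2-x^{\mathsf T}Mx$. Every $x\in\R^U$ with $\sum_vx_v=0$ satisfies
\[
Q(x)\ge\sum_{i=1}^h(x_{p_i}+x_{\bar p_i})^2\,.
\]
\item There are vectors $f^1,\dots,f^h\in\R^U$ such that, for all $i,j\le h$ and $v\in U$,
\[
Mf^i=\lambda f^i,\qquad f^i_{\bar v}=-f^i_v,\qquad
f^i_{p_j}=\begin{cases}1&i=j,\\0&i\ne j,\end{cases}\qquad
\sum_{i=1}^h(f^i_v)^2\le1\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\lceil\sqrt{\log_2h}\,\rceil$ and $q=2^a$, and let $m$ be the least positive integer with
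\begin{equation}\label{eq:m}
q^{m+1}\ge4h\,(2m)^m\ln q^{m+1}\,.
\end{equation}
For large $h$, this fails for $m=1$ and holds for $m=2a$. Hence $2\le m\le2a<q$ and $(2m)^m=h^{o(1)}$. By the minimality of $m$, we have $q^{m+1}=h^{1+o(1)}$.

Let $U=\F_q^{m+1}$, let $g=(1,0,\dots,0)$, and put $\bar v=v+g$. Two vertices are adjacent if their sum belongs to
\[
S=\bigl\{c\,(1,z,\dots,z^m): c,z\in\F_q,\ c\ne0\bigr\}\setminus\{g\}\,.
\]
Put $\lambda=q(m-1)+1$. Both $\card S$ and $\lambda$ are less than $q^2$, which gives (a).

Identify $\xi=(\xi_0,\dots,\xi_m)\in U$ with the polynomial $\xi(z)=\sum_j\xi_jz^j$, and let $r(\xi)$ be its number of distinct roots in $\F_q$. Let $\Tr\colon\F_q\to\F_2$ be the trace. The characters $\chi_\xi(v)=(-1)^{\Tr(\xi\cdot v)}$ form an orthogonal eigenbasis of $M$, with eigenvalues
\[
\lambda_\xi=\sum_{z\in\F_q}\sum_{c\ne0}(-1)^{\Tr(c\,\xi(z))}-\chi_\xi(g)=q\bigl(r(\xi)-1\bigr)-\chi_\xi(g)\,.
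\]
For $\xi\ne0$ we have $r(\xi)\le m$, and so
\begin{equation}\label{eq:eigen}
\lambda-\lambda_\xi=q\bigl(m-r(\xi)\bigr)+1+\chi_\xi(g)\ge1+\chi_\xi(g)\,.
\end{equation}
The quadratic form $\sum_vx_v(x_v+x_{\bar v})$ is diagonal in the same basis, with eigenvalues $1+\chi_\xi(g)$. It equals the sum of $(x_v+x_{\bar v})^2$ over all pairs. A vector with coordinate sum zero is orthogonal to $\chi_0$, so~\eqref{eq:eigen} proves (b) for any choice of $p_1,\dots,p_h$ from distinct pairs.

It remains to choose these vertices so that (c) holds. For $b\in\F_2$, let $U_b=\{\xi:\Tr(\xi_0)=b\}$, and let $\Xi=\{\xi\in U_1:r(\xi)=m\}$. For $\xi\in\Xi$ we have $\chi_\xi(\bar v)=-\chi_\xi(v)$ and $\lambda_\xi=\lambda$. An element of $\Xi$ is specified by $m$ distinct non-zero roots and a constant term of trace $1$. Thus
\[
\frac{\card\Xi}{\card{U_1}}=\binom{q-1}{m}q^{-m}\ge\delta\,,\qquad\text{where }\delta=(2m)^{-m}\,.
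\]

We construct a small $\F_2$-subspace $W\subseteq U_0$ with $\Xi+W=U_1$. Start with $W=\{0\}$, and write $P=U_1\setminus(\Xi+W)$. Adding a generator $w\in U_0$ to $W$ replaces $P$ by $P\cap(P+w)$. The average size of this set over $w\in U_0$ is $\card P^2/\card{U_1}$. If we always choose the best $w$, then after $j$ steps
\[
\card P/\card{U_1}\le(1-\delta)^{2^j}\le\exp(-\delta2^j)\,.
\]
Hence $P$ is empty as soon as $2^j\ge\delta^{-1}\ln\card U$, and we obtain $\card W\le2\delta^{-1}\ln\card U$.

Let $I=\{v\in U:\chi_w(v)=1\text{ for all }w\in W\}$. This subspace contains $g$, so it is a union of pairs. Their number is $h'=\card U/(2\card W)$, which is at least $h$ by~\eqref{eq:m}. Choose one vertex from each pair, and call these vertices $p_1,\dots,p_{h'}$. The set $U_1$ consists of $h'$ cosets of $W$, and each of them meets $\Xi$. Let $\Xi'\subseteq\Xi$ contain one element of each. For distinct $\xi,\xi'\in\Xi'$ we have $\xi+\xi'\in U_0\setminus W$. The character $\chi_{\xi+\xi'}$ is therefore constant on pairs and non-trivial on $I$, whence
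\[
\sum_{i=1}^{h'}\chi_\xi(p_i)\chi_{\xi'}(p_i)=\frac12\sum_{v\in I}\chi_{\xi+\xi'}(v)=0\,.
\]
So the square matrix $K$ with entries $K_{\xi,i}=\chi_\xi(p_i)/\sqrt{h'}$, for $\xi\in\Xi'$ and $i\le h'$, is orthogonal. Define
\[
f^i=\frac1{\sqrt{h'}}\sum_{\xi\in\Xi'}K_{\xi,i}\,\chi_\xi\,.
\]
The first two conditions in (c) hold because $\Xi'\subseteq\Xi$, and the third because $f^i_{p_j}=(K^{\mathsf T}K)_{ij}$. For the fourth, note that $(f^i_v)_{i\le h'}$ is the image of the unit vector $(\chi_\xi(v)/\sqrt{h'})_{\xi\in\Xi'}$ under $K^{\mathsf T}$.
\end{proof}

To use the vectors $f^i$ we will have to round them, so we start from a problem with a gap. The following statement is the quasilinear PCP theorem of Dinur~\cite{Dinur}, which builds on Ben-Sasson and Sudan~\cite{BS}, followed by the standard linear-size reductions to 3-SAT with bounded occurrences and to \textsc{Independent Set}~\cite{PY}.

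\begin{lemma}[\cite{BS,Dinur,PY}]\label{lem:pcp}
There are a rational $\gamma>0$, a positive integer $\Delta$ and a polynomial-time algorithm that maps a 3-CNF formula $\varphi$ of size $s$ to an integer $\kappa$ and a graph $\Gamma$ with $h\le s(\log s)^{O(1)}$ vertices and maximum degree at most $\Delta$. If $\varphi$ is satisfiable, then $\alpha(\Gamma)\ge\kappa$, and otherwise $\alpha(\Gamma)\le\kappa-\gamma h$.
\end{lemma}

\begin{lemma}\label{lem:reduction}
Given a 3-CNF formula $\varphi$ of size $s$, we can compute in polynomial time a list of instances of \LVC, each with $t\le\card{V(H)}\le s^{1+o(1)}$, such that $\varphi$ is satisfiable if and only if the list contains a YES-instance.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pcp} and let $V(\Gamma)=\{1,\dots,h\}$. By taking disjoint copies of $\Gamma$ and scaling $\kappa$, we may assume that $h$ is large enough for Lemma~\ref{lem:gadget}. Take the objects given by that lemma, let $\Lambda$ be $\lambda$ plus the maximum degree of its graph, and put
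\[
C=\lceil\Delta^2/\gamma\rceil\,,\qquad
D=\Bigl\lceil\sqrt{4C\Lambda\card U/(\gamma h)}\,\Bigr\rceil=h^{o(1)}\,.
\]
Note that $Q(x)\le\Lambda\lVert x\rVert^2$ for all $x$. Let $b_v=1$ if $v$ is one of the vertices $p_i,\bar p_i$ with $i\le h$, and let $b_v=D$ otherwise. Call $x\in\R^U$ \emph{admissible} if $\sum_vx_v=0$ and every $x_v$ is an integer multiple of $1/D$ with $\card{x_v}\le b_v$.

Construct a family $\Sigma$ of $h^{O(1)}$ vectors in $\{-1,1\}^h$ such that the coordinates of a random member are uniform and $4$-wise independent~\cite{ABI}. We produce one instance for each $\sigma\in\Sigma$. Let $u_i=p_i$ if $\sigma_i=1$ and $u_i=\bar p_i$ otherwise, and define
\[
\Psi_\sigma(x)=C\,Q(x)-2\sum_{i=1}^h(1+x_{u_i})+\sum_{\substack{ij\in E(\Gamma)\\ i<j}}(1+x_{u_i})(1-x_{\bar u_j})\,.
\]
We claim that $\varphi$ is satisfiable if and only if, for some $\sigma\in\Sigma$,
\begin{equation}\label{eq:goal}
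\Psi_\sigma(x)\le\gamma h-4\kappa\quad\text{for some admissible }x\,.
\end{equation}

Suppose that $\varphi$ is satisfiable. Fix an independent set of size $\kappa$, and let $\tau_i=1$ for its vertices and $\tau_i=-1$ for the others. The vector $x^*=\sum_i\sigma_i\tau_if^i$ satisfies $Mx^*=\lambda x^*$, $x^*_{\bar v}=-x^*_v$ and $x^*_{u_i}=\tau_i$. By $4$-wise independence, the average of $(x^*_v)^4$ over $\sigma$ is at most $3\bigl(\sum_i(f^i_v)^2\bigr)^2\le3$. We can therefore fix $\sigma$ with $\sum_v(x^*_v)^4\le3\card U$.

Obtain $x$ by truncating each coordinate of $x^*$ to $[-D,D]$ and then rounding it towards zero to a multiple of $1/D$. We still have $x_{\bar v}=-x_v$ and $x_{u_i}=\tau_i$, so $x$ is admissible. If $\card{x^*_v}\le D$, then $(x_v-x^*_v)^2\le1/D^2$. Otherwise $(x_v-x^*_v)^2\le(x^*_v)^2\le(x^*_v)^4/D^2$. Since $Mx^*=\lambda x^*$, it follows that
\[
C\,Q(x)=C\,Q(x-x^*)\le C\Lambda\cdot\frac{4\card U}{D^2}\le\gamma h\,.
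\]
The remaining terms of $\Psi_\sigma(x)$ sum to $-4\kappa$, so~\eqref{eq:goal} holds.

Suppose now that $\varphi$ is unsatisfiable, and take any $\sigma$ and any admissible $x$. Put $\pi_i=(1+x_{u_i})/2\in[0,1]$ and $\eta_i=x_{u_i}+x_{\bar u_i}$. Then
\[
(1+x_{u_i})(1-x_{\bar u_j})=4\pi_i\pi_j-2\pi_i\eta_j\ge4\pi_i\pi_j-2\card{\eta_j}\,.
\]
The multilinear function $\sum_i\pi_i-\sum_{ij\in E(\Gamma)}\pi_i\pi_j$ attains its maximum on $[0,1]^h$ at the indicator vector of a set. Deleting one end of each edge inside that set shows that the maximum is at most $\alpha(\Gamma)$. By Lemma~\ref{lem:gadget}(b),
\[
\Psi_\sigma(x)\ge-4\alpha(\Gamma)+\sum_{j=1}^h\bigl(C\eta_j^2-2\Delta\card{\eta_j}\bigr)
\ge-4\alpha(\Gamma)-\frac{\Delta^2h}{C}\ge3\gamma h-4\kappa\,.
\]
This proves the claim.

It remains to express~\eqref{eq:goal}, for a fixed $\sigma$, as an instance of \LVC. Substitute $y_v=D(x_v+b_v)$. Admissibility now means that $y_v\in\{0,\dots,2Db_v\}$ and $\sum_vy_v=r$, where $r=D\sum_vb_v$. The function $D^2\Psi_\sigma$ becomes a quadratic polynomial in $y$ with integer coefficients. Each square $y_v^2$ has the positive coefficient $C\lambda$, and each product of two distinct variables has a non-positive coefficient. Every variable occurs in $h^{o(1)}$ terms, and all non-constant terms have coefficients of absolute value at most $h^{o(1)}$.

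Let $B=\{(v,j):v\in U,\ 1\le j\le2Db_v\}$, and introduce a variable $z_\beta\in\{0,1\}$ for each $\beta\in B$, subject to $\sum_\beta z_\beta=r$. We rewrite the polynomial in three steps, none of which changes its constrained minimum.
\begin{enumerate}
\item Replace each square $y_v^2$ by $\sum_j(2j-1)z_{v,j}$, and every other occurrence of $y_v$ by $\sum_jz_{v,j}$. The first sum is at least the square of the second, with equality when the ones among $z_{v,1},z_{v,2},\dots$ come first.
\item Replace each term $-z_\beta z_{\beta'}$ by $\max(z_\beta,z_{\beta'})-z_\beta-z_{\beta'}$.
\item Add $C'\bigl(\sum_\beta z_\beta-r\bigr)$, where the integer $C'\le h^{o(1)}$ is large enough to make all linear coefficients positive.
\end{enumerate}
The result has the form
\[
c_0+\sum_{\beta}c_\beta z_\beta+\sum_{\{\beta,\beta'\}}c_{\beta\beta'}\max(z_\beta,z_{\beta'})\,,
\]
with integer coefficients, where $c_\beta\ge1$ and $c_{\beta\beta'}\ge0$. Each $y_v$ was replaced by at most $2D^2=h^{o(1)}$ variables, so $\card B$ and the sum of all $c_\beta$ and $c_{\beta\beta'}$ are $h^{1+o(1)}$.

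Build a bipartite graph $H$ with sides $A$ and $B$ as follows. For each $\beta$, put in $A$ a set of $c_\beta$ vertices adjacent only to $\beta$. For each pair $\{\beta,\beta'\}$, put in $A$ a set of $c_{\beta\beta'}$ vertices adjacent to exactly $\beta$ and $\beta'$. On the indicator vector of $R\subseteq B$, the function above equals $c_0+\card{N(R)}$. Thus~\eqref{eq:goal} holds if and only if some $R\subseteq B$ satisfies
\begin{equation}\label{eq:union}
\card R=r\quad\text{and}\quad\card{N(R)}\le\ell\,,\qquad\text{where }\ell=\lfloor D^2(\gamma h-4\kappa)\rfloor-c_0\,.
\end{equation}
If $\ell<0$ or $\ell>\card A$, the answer is known and we output a trivial instance with that answer. Otherwise we output $(H,t,\ell)$ with $t=\ell+\card B-r$.

If $R$ satisfies~\eqref{eq:union}, extend $N(R)$ to a subset of $A$ of size $\ell$ and add $B\setminus R$. This is a solution. Conversely, let $T$ be a solution and let $R=B\setminus T$. Then $\card{T\cap B}\le t-\ell$, so $\card R\ge r$. Moreover, $\sur(R)\le\card T-\card B\le\ell-r$. Every vertex of $B$ has a neighbor of degree $1$, so deleting vertices from $R$ never increases its surplus. Hence any $r$-element subset of $R$ satisfies~\eqref{eq:union}.
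\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that \Cut{} can be solved in time $2^{O(t^{1-\varepsilon})}\cdot n^{O(1)}$, where $0<\varepsilon<1$. Lemma~\ref{lem:reduction} and Theorem~\ref{thm:equiv}(b) reduce a formula of size $s$ to polynomially many instances in which both $t$ and $n$ are at most $s^{1+o(1)}$. So 3-SAT can be solved in time $2^{O(s^{1-\varepsilon/2})}$, and SH fails.

Conversely, suppose that 3-SAT can be solved in time $2^{O(s^{1-\varepsilon})}$, where $0<\varepsilon<1$. Taking $d=\lceil t^{\varepsilon/2}\rceil+1$ in~\eqref{eq:transfer} gives the running time $2^{O(t^{1-\varepsilon/2}\log t)}\cdot n^{O(1)}$, which is $2^{O(t^{1-\varepsilon/3})}\cdot n^{O(1)}$.
\end{proof}

\end{document}
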